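\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rems*}{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hyp}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[FRACTIONAL QUANTUM NUMBERS WITHOUT A GAP]
{THE RANGE OF THE HIGHER TRACE ON HYPERBOLIC ORBIFOLDS:\\
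FRACTIONAL QUANTUM NUMBERS WITHOUT A SPECTRAL GAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how far the quantization of the Hall conductance on a hyperbolic orbifold extends beyond the spectral gap hypothesis. Marcolli and Mathai showed that the area cocycle of a cocompact Fuchsian group has range $\phi\Z$ on the $K$-theory of the twisted group $C^*$-algebra, where $-\phi$ is the orbifold Euler characteristic. We compute its range on projections over the twisted group von Neumann algebra. For a concave weight $\Psi$, the range on projections with finite $\Psi$-moment is $\phi\Z$ if $\int_1^\infty\Psi(r)r^{-2}dr$ diverges, and is the whole real line otherwise. We also show that the Hall conductance exists and lies in $\phi\Z$ at every Fermi level where the density of states vanishes. At any other level, its deviation from $\phi\Z$ is bounded by a multiple of the density of states. The results hold for every multiplier, and also in the presence of independent disorder.
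\end{abstract}

\maketitle

\section*{Introduction}

This paper asks how much decay a Fermi projection on the hyperbolic plane needs for its Hall conductance to be a fractional quantum number. Let $\Gamma$ be a cocompact Fuchsian group of signature $(g;\nu_1,\ldots,\nu_n)$, let $\sigma$ be a multiplier on $\Gamma$, and put $\phi=2g-2+\sum_j(1-1/\nu_j)$. Marcolli and Mathai deduced from their twisted higher index theorem that the higher trace defined by the area cocycle $c$ satisfies
$$
[\tr_c]\big(K_0(C^*_r(\Gamma,\sigma))\big)=\phi\Z
$$
\cite[Theorem 3.3]{MM}. They concluded that the Hall conductance of a generalized Harper operator lies in $\phi\Z$ when the Fermi level is in a spectral gap \cite[Theorem 4.5]{MM}. When the Fermi level is in the spectrum, the Fermi projection in general belongs only to the von Neumann algebra, and has no class in this $K$-group. We compute the range of $\tr_c$ on such projections, and find the exact point at which it changes from $\phi\Z$ to $\R$.

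In the Euclidean plane, Bellissard, van Elst and Schulz-Baldes \cite{BES} replaced the gap by a Sobolev condition, namely a finite second moment of the Fermi projection. The hyperbolic model was introduced for torsion-free groups in \cite{CHMM}. For those groups, Carey, Hannabuss and Mathai \cite{CHM} allowed ergodic disorder and passed from spectral gaps to gaps in extended states. Their tool is a $2$-summable Fredholm module, see also \cite{CHM2}. The orbifold case with a gap was developed further in \cite{MT}, and a coarse geometric approach for rapidly decaying projections is given in \cite{LT}. All these results identify the conductance with a Fredholm index or a pairing with $K$-theory. In our setting the Hilbert--Schmidt case of that method corresponds to a finite first moment, and we recover it as Corollary \ref{first}. Our main results concern what lies beyond it.

Section 1 fixes the notation. In section 2 we prove an index theorem for operators which are not projections. Write $\sigma_H(a)=2i\tr_c(a,a,a)$, let $\ell$ be the hyperbolic length function on $\Gamma$, and let $\|\cdot\|_2$ be the norm defined by the von Neumann trace. Theorem \ref{index} says that, for every operator $0\le a\le1$ in the von Neumann algebra with finite second moment $\|\ell a\|_2^2$,
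$$
\dist\big(\sigma_H(a),\phi\Z\big)\le C\,\|a-a^2\|_2\,\|\ell a\|_2 .
$$
The proof starts from the trace formula for the index of a pair of projections \cite{Co}, \cite{ASS}. We show that this trace stays close to an integer, and depends little on the position of the flux tube, when the projection is replaced by $a$.

In section 3 we apply this to regularizations of an arbitrary projection $P$. The idea of regularizing and estimating the defect is familiar from degree theory \cite{BN} and from fluid mechanics \cite{CET}. We find that
$$
\sum_{\ell(y)>R}|P_{1y}|^2=o(1/R)\quad\Longrightarrow\quad
\sigma_H(P)\ \text{exists and lies in}\ \phi\Z .
$$
In the other direction, {\em every real number} is the Hall conductance of a projection for which this tail is $O(1/R)$, and for which the series defining the conductance converges absolutely. Our main result, Theorem \ref{range}, computes the range of the higher trace for every nondecreasing concave weight $\Psi$:
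$$
\Big\{\sigma_H(P):\ \sum_y\Psi(\ell(y))|P_{1y}|^2<\infty\Big\}=
\begin{cases}
\phi\Z&\text{if }\int_1^\infty\Psi(r)r^{-2}dr=\infty,\\[2pt]
\R&\text{otherwise.}
\end{cases}
$$
Thus a weight growing like $r/\log r$ forces quantization, and one growing like $r/\log^2r$ does not.

In section 4 we turn to Hamiltonians. We prove that the Hall conductance at the Fermi level $E$ is within $C\kappa\rho(E)$ of $\phi\Z$, where $\rho(E)$ is the density of states and $\kappa$ bounds the velocity. So the gap in \cite[Theorem 4.5]{MM} can be replaced by the condition $\rho(E)=0$. This is a hyperbolic phenomenon: on $\Z^2$ a single Dirac cone has vanishing density of states and a half-integer conductance, cf.\ \cite{Hal}.

All of this holds for periodic operators, as in \cite{MM}, and more generally for disorder with an expansion property, which includes independent identically distributed potentials. In section 5 we show that this property is necessary for our index theorem, and we say what is left open without it.

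\section{Preliminaries}

\subsection{Covariant operators}
Let $\hyp$ be the hyperbolic plane, with distance $d$ and area measure $dw$. Let $\cF$ be a bounded fundamental domain for $\Gamma$. Its area is $2\pi\phi$. We fix $o\in\hyp$ with trivial stabilizer, identify $x\in\Gamma$ with $xo\in\hyp$, and put
$$
\ell(x)=d(o,xo),\qquad B_R=\{x\in\Gamma:\ell(x)\le R\}.
$$
The function $\ell$ is comparable to a word length.

Let $\sigma$ be any multiplier, and let $U_\gamma\delta_x=\sigma(\gamma,x)\delta_{\gamma x}$ act on $\ell^2(\Gamma)\otimes\C^N$. The integer $N$ is arbitrary throughout. Let $(\Omega,\Prob)$ be a probability space with a measure preserving action of $\Gamma$. We denote by $\cM$ the von Neumann algebra of essentially bounded measurable families $a=(a^\omega)$ of operators with $U_\gamma a^\omega U_\gamma^*=a^{\gamma\omega}$. The {\em periodic case} is that in which $\Omega$ is a point. Then $\cM$ is the algebra of $N\times N$ matrices over the twisted group von Neumann algebra.

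We write $a_{xy}\in M_N(\C)$ for the matrix entries, and $|\cdot|$ for the Hilbert--Schmidt norm on $M_N(\C)$. The functions $|a_{xy}|$ and $\tr(a_{xy}a_{yz}a_{zx})$ are invariant under the diagonal action on the vertices and on $\omega$. The finite trace $\tau(a)=\E\tr a_{11}$ defines norms $\|\cdot\|_p$ on $\cM$. We put
$$
\|\ell^sa\|_2^2=\E\sum_y\ell(y)^{2s}|a_{1y}|^2,\qquad
m_a(R)=\E\sum_{\ell(y)>R}|a_{1y}|^2 .
$$
By invariance one may use $a_{y1}$ in place of $a_{1y}$ here. The ordinary trace and Hilbert--Schmidt norm of an operator are written $\Tr$ and $\|\cdot\|_{HS}$.

Let $\cR$ be the set of periodic operators with $\|\ell^sa\|_2<\infty$ for all $s$. We use two standard facts \cite{Jol1}, \cite{Jol2}, \cite{Ma}. A function on $\Gamma$ which is square summable against every power of $\ell$ is a bounded convolution operator (property RD). The algebra $\cR$ is closed under the holomorphic functional calculus. Both facts also hold for a free group with its word length.

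\begin{defn*}
Fix a finite symmetric generating set $S$ of $\Gamma$. The space $\Omega$ is {\em expanding} if there is $\lambda$ such that, for all measurable $A\subset\Omega$,
$$
\min\big(\Prob(A),1-\Prob(A)\big)\le\lambda\sum_{s\in S}\Prob(sA\,\triangle\,A).
$$
\end{defn*}

A point is expanding. So is every Bernoulli shift, because $\Gamma$ is not amenable, see \cite{KT}. Applying the definition to the level sets of a real integrable function $f$ with median $\mu$ gives
\begin{equation}\label{poincare}
\E|f-\mu|\le\lambda\sum_{s\in S}\E|f\circ s-f| .
\end{equation}
In the statements of our results, constants $C$ depend only on $\Gamma$, the choices $o,\cF,S$, and $\lambda$. In particular they do not depend on $\sigma$ or $N$.

\subsection{The area cocycle and the Hall conductance}
Let $c(x,y,z)$ be the oriented area of the geodesic triangle with vertices $x,y,z$. For $a\in\cM$ with $0\le a\le1$ and $\|\ell^{1/2}a\|_2<\infty$, define
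\begin{equation}\label{series}
\sigma_H(a)=2i\tr_c(a,a,a)=2i\lim_{R\to\infty}\E\sum_{y,z\in B_R}c(1,y,z)\tr(a_{1y}a_{yz}a_{z1}).
\end{equation}
The limit exists by Proposition \ref{average}. The factor $2i$ is the normalization in which the range on $K$-theory is $\phi\Z$.

For a general projection $P\in\cM$ we sum the series by Abel's method. For $t>0$ put
$$
P^{(t)}_{xy}=e^{-td(x,y)}P_{xy}.
$$
The kernel $e^{-td}$ is positive definite \cite{FH} and equals $1$ on the diagonal, so $0\le P^{(t)}\le1$. All moments of $P^{(t)}$ are finite.

\begin{defn*}
The {\em Hall conductance} of a projection $P\in\cM$ is $\sigma_H(P)=\lim_{t\to0}\sigma_H(P^{(t)})$, when this limit exists.
\end{defn*}

This agrees with (\ref{series}) when the series converges absolutely, and also, by (\ref{cont}) below, when $\|\ell^{1/2}P\|_2<\infty$. It is additive under direct sums, and $\sigma_H(1-P)=-\sigma_H(P)$.

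\begin{rems*}
In \cite{MM} the conductance is also expressed by a Kubo cocycle built from $2g$ periodic harmonic forms. That sum is empty for $g=0$, and in higher genus its comparison with $\tr_c$ involves a constant \cite{CHM2}. We work only with the area cocycle, which carries the fractional values in every genus.
\end{rems*}

\subsection{Flux tubes}
In the disc model, for $w\in\hyp\setminus\Gamma o$, let $u_w(x)$ be the phase of $(x-w)/(1-\bar wx)$. Then $u_w(y)\overline{u_w(x)}=e^{i\vartheta_w(x,y)}$, where $\vartheta_w(x,y)\in(-\pi,\pi]$ is the oriented angle that the geodesic segment $[x,y]$ subtends at $w$. Put
$$
\eps_w(x,y)=e^{-d(w,[x,y])},\qquad
\psi(x,y)=\int_\hyp|u_w(x)-u_w(y)|^2dw .
$$
These functions are $\Gamma$-invariant, and $\eps_{w'}\le e^{d(w,w')}\eps_w$.

Part (3) of the next lemma is the hyperbolic form of Connes' area formula \cite{Co}, \cite{CHMM}. Its proof is Colin de Verdi\`ere's reflection argument, see \cite{ASS}.

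\begin{lemma}\label{geom}
Let $x,y,z\in\Gamma$.
\begin{enumerate}
\item One has $|\vartheta_w(x,y)|\le C\eps_w(x,y)$ and $\psi(x,y)\le Cd(x,y)$.
\item If $\Phi^\omega(x,y)\ge0$ is invariant, then for every $w$
$$
\E\sum_{x\ne y}\eps_w(x,y)^2\Phi(x,y)\le C\,\E\sum_y\ell(y)\Phi(1,y).
$$
\item Writing $u_x=u_w(x)$, one has
$$
\int_\hyp(1-u_x\bar u_y)(1-u_y\bar u_z)(1-u_z\bar u_x)\,dw=4\pi i\,c(x,y,z).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For the first bound we may assume that $r_0=d(w,[x,y])\ge1$. Parametrize the segment by arc length $s$ from its point nearest to $w$. The distance to $w$ satisfies $\cosh r(s)\ge\cosh r_0\cosh s$, so $|\vartheta_w|\le\int ds/\sinh r(s)\le Ce^{-r_0}$.

The $r$-neighbourhood of $[x,y]$ has area $2d(x,y)\sinh r+2\pi(\cosh r-1)$. Since distinct points of $\Gamma$ are uniformly separated,
\begin{equation}\label{tube}
\int_\hyp\eps_w(x,y)^2dw\le Cd(x,y)\qquad(x\ne y).
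\end{equation}
This proves (1). The left side in (2) equals $\E\sum_{y\ne1}\Phi(1,y)\sum_x\eps_{x^{-1}w}(1,y)^2$. Tiling $\hyp$ by translates of $\cF$, we bound the inner sum by a multiple of the integral (\ref{tube}).

The integrand in (3) is $2i\sum\sin\vartheta_w$, summed over the three oriented sides. The sum $\sum\vartheta_w$ is $2\pi$ times the winding number of the triangle about $w$, so its integral is $2\pi c(x,y,z)$. For each side, $\sin\vartheta_w-\vartheta_w$ is integrable by (\ref{tube}). It is odd under reflection in that side, so its integral vanishes.
\end{proof}

\section{A twisted index theorem for almost projections}

In this section $a\in\cM$ satisfies $0\le a\le1$ and $\|\ell^{1/2}a\|_2<\infty$. We put
$$
v=a-a^2,\qquad T_w=a-u_wau_w^*,\qquad I(w)=I(w,\omega)=\Tr T_w^3 .
$$
The entries of $T_w$ are $(1-u_x\bar u_y)a_{xy}$, and $\|T_w\|\le1$. By Lemma \ref{geom}, almost surely $T_w$ is Hilbert--Schmidt for every $w$, and $\E\|T_w\|^2_{HS}\le C\|\ell^{1/2}a\|_2^2$. So $I$ is a real integrable function, and covariance gives $I(\gamma w,\gamma\omega)=I(w,\omega)$. We show that its mean is $\sigma_H(a)/\phi$, that it is nearly constant, and that it is nearly an integer.

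\subsection{The mean of the local index}

\begin{prop}\label{average}
The limit (\ref{series}) exists, and
$$
\sigma_H(a)=\frac1{2\pi}\,\E\int_\cF I(w)\,dw .
$$
If $a'$ satisfies the same hypotheses as $a$, then
\begin{equation}\label{cont}
|\sigma_H(a)-\sigma_H(a')|\le C\|\ell^{1/2}(a-a')\|_2\big(\|\ell^{1/2}a\|_2+\|\ell^{1/2}a'\|_2\big).
\end{equation}
\end{prop}

\begin{proof}
Writing the trace as a sum of diagonal entries and using invariance, we get
\begin{equation}\label{unfold}
\E\int_\cF\Tr T_w^3\,dw=\E\int_\hyp\tr(T_w^3)_{11}\,dw .
\end{equation}
Let $\chi_R$ be the indicator function of $B_R$. Then $\tr(T_w\chi_RT_w\chi_RT_w)_{11}$ tends to $\tr(T_w^3)_{11}$, and is dominated by the integrable function $\tr(T_w^2)_{11}$. By Lemma \ref{geom}(3), its integral over $\hyp$ is $4\pi i$ times the finite sum in (\ref{series}). This proves the formula. The estimate follows from $|\Tr(T^3-T'^3)|\le2\|T-T'\|_{HS}(\|T\|_{HS}+\|T'\|_{HS})$, which holds for contractions.
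\end{proof}

\subsection{Moving the flux tube}

\begin{lemma}\label{move}
If $d(w,w')\le D$, then almost surely
$$
|I(w)-I(w')|\le C_D\sum_{x\ne y}\eps_w(x,y)^2|a_{xy}||v_{yx}| .
$$
If $\|\ell a\|_2<\infty$, then $\E|I(w)-I(w')|\le C_D\|v\|_2\|\ell a\|_2$.
\end{lemma}

\begin{proof}
Let $\theta_w,\theta_{w'}\in(-\pi,\pi]$ be the polar angles about $w$ and $w'$, both measured from the oriented geodesic through $w$ and $w'$. The function $h=\theta_{w'}-\theta_w$ is bounded by $2\pi$ and is continuous off $[w,w']$. Up to a constant phase, which does not affect $I$, we have $u_{w'}=e^{ih}u_w$.

If $[x,y]$ misses $[w,w']$, then $h(y)-h(x)=\vartheta_{w'}(x,y)-\vartheta_w(x,y)$. Otherwise $\eps_w(x,y)\ge e^{-D}$. In both cases $|h(x)-h(y)|\le C_D\eps_w(x,y)$. Hence $u^s=e^{ish}u_w$ satisfies $|u^s_x-u^s_y|\le C_D\eps_w(x,y)$ for $0\le s\le1$.

Put $b=u^sa(u^s)^*$ and $T=a-b$. By these bounds, $T$ is a $C^1$ function of $s$ in the Hilbert--Schmidt norm, with derivative $-i[h,b]$. The operator
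$$
Y=v-u^sv(u^s)^*=T-aT-Tb
$$
is Hilbert--Schmidt. Since $[T,a]=[T,b]$, we have $[T,Y]=[b,T^2]$. Therefore
\begin{align*}
\frac d{ds}\Tr T^3&=-3i\Tr(T^2[h,b])=-3i\Tr(h[b,T^2])=-3i\Tr([h,T]Y)\\
&=-3i\sum_{x,y}\big(h(x)-h(y)\big)\,|u^s_x-u^s_y|^2\,\tr(a_{xy}v_{yx}).
\end{align*}
Integration in $s$ gives the first claim. The second follows from Lemma \ref{geom}(2) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Approximate integrality}
For two projections, the next lemma reduces to the integrality of $\Tr(P-Q)^3$ \cite{ASS}. The integer comes from a determinant, as in the theory of almost commuting unitaries \cite{EL}.

\begin{lemma}\label{almost}
Let $0\le p,q\le1$ be operators on a separable Hilbert space, and suppose that $T=p-q$ is Hilbert--Schmidt. Then, with an absolute constant $C$,
$$
\dist(\Tr T^3,\Z)\le C\Tr\big(T(p-p^2+q-q^2)T\big).
$$
\end{lemma}

\begin{proof}
Compress $p$ and $q$ by finite rank projections increasing to $1$. The compressions converge strongly, and their differences converge in the Hilbert--Schmidt norm. Both sides then converge, so we may assume that the dimension is finite.

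Let $e_i$ and $e'_j$ be orthonormal eigenbases of $p$ and $q$, with eigenvalues $x_i$ and $y_j$. Let $\mu$ be the measure on $[0,1]^2$ with mass $|\langle e_i,e_j'\rangle|^2$ at $(x_i,y_j)$, so that $\int F(x)G(y)\,d\mu=\Tr F(p)G(q)$. With $z=x-y$ and $V=x-x^2+y-y^2$, we have
$$
\Tr T^3=\int z^3d\mu,\qquad \Tr\big(T(p-p^2+q-q^2)T\big)=\int z^2V\,d\mu .
$$

Let $f(x)=3x^2-2x^3$ and $\zeta=f(x)-f(y)=z^3+3zV$. We claim that
\begin{equation}\label{scalar}
\Big|\zeta-\frac{\sin2\pi\zeta}{2\pi}-z^3\Big|+|e^{2\pi i\zeta}-1|^2\le Cz^2V .
\end{equation}
Indeed, $|z|(1-|z|)\le V\le\frac12$ on $[0,1]^2$. If $|z|\le\frac12$, then $|z|\le2V$ and $|\zeta|\le4|z|V$, which gives (\ref{scalar}). If $|z|\ge\frac12$, then $1-|z|\le2V$, so $z^3$ and $\zeta$ are both within $9V$ of the sign of $z$. This again gives (\ref{scalar}).

Let $e^{i\theta_k}$, with $|\theta_k|\le\pi$, be the eigenvalues of $W=e^{2\pi if(p)}e^{-2\pi if(q)}$. Computing $\det W$ and $\Tr W$, we find
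$$
\sum_k\theta_k\equiv2\pi\int\zeta\,d\mu\pmod{2\pi},\qquad
\sum_ke^{i\theta_k}=\int e^{2\pi i\zeta}d\mu .
$$
Hence $\int\big(\zeta-\frac{\sin2\pi\zeta}{2\pi}\big)d\mu$ differs by an integer from $\frac1{2\pi}\sum_k(\theta_k-\sin\theta_k)$. The latter has absolute value at most
$$
C\sum_k|e^{i\theta_k}-1|^2=C\int|e^{2\pi i\zeta}-1|^2d\mu .
$$
The lemma now follows from (\ref{scalar}).
\end{proof}

\begin{lemma}\label{near}
If $\|\ell a\|_2<\infty$, then $\E\int_\cF\dist(I(w),\Z)\,dw\le C\|v\|_2\|\ell a\|_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{almost}, it suffices to bound $\E\int_\cF\Tr\big(T_w(v+u_wvu_w^*)T_w\big)dw$. We unfold this integral as in (\ref{unfold}), truncate to $B_R$, and use
$$
(1-u_1\bar u_y)(1+u_y\bar u_z)(1-u_z\bar u_1)=|u_1-u_y|^2+|u_1-u_z|^2-|u_y-u_z|^2 .
$$
The result is
\begin{equation}\label{gamma}
\lim_{R\to\infty}\E\sum_{y,z\in B_R}\big(\psi(1,y)+\psi(1,z)-\psi(y,z)\big)\tr(a_{1y}v_{yz}a_{z1}).
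\end{equation}
By Lemma A of the appendix, this is at most $C\|v\|_2\|\ell a\|_2$.
\end{proof}

\subsection{The index theorem}

\begin{thm}[Index theorem for almost projections]\label{index}
Let $\Omega$ be expanding. If $a\in\cM$, $0\le a\le1$ and $\|\ell a\|_2<\infty$, then
$$
\dist\big(\sigma_H(a),\phi\Z\big)\le C\,\|a-a^2\|_2\,\|\ell a\|_2 .
$$
\end{thm}

\begin{proof}
Put $\delta=\|v\|_2\|\ell a\|_2$ and fix $w_0\in\cF\setminus\Gamma o$. For $s\in S$ we have $I(w_0,s\omega)=I(s^{-1}w_0,\omega)$. By Lemma \ref{move} and (\ref{poincare}), there is a number $\mu$ with $\E|I(w_0)-\mu|\le C\delta$. By Lemma \ref{move} again,
$$
\E\int_\cF|I(w)-\mu|\,dw\le C\delta .
$$
Since $\cF$ has area $2\pi\phi$, Proposition \ref{average} gives $|\sigma_H(a)-\phi\mu|\le C\delta$. Lemma \ref{near} gives $\dist(\mu,\Z)\le C\delta$.
\end{proof}

For a projection the error terms vanish, and we recover the usual index argument of \cite{BES}, \cite{ASS}, \cite{CHM} in the following form.

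\begin{cor}\label{first}
Let $\Omega$ be ergodic, and let $P\in\cM$ be a projection with $\|\ell^{1/2}P\|_2<\infty$. Then, almost surely,
$$
\sigma_H(P)=-\phi\Ind(Pu_wP)\in\phi\Z,
$$
where the index is taken on the range of $P$.
\end{cor}

\begin{proof}
By \cite{ASS}, $I(w)=-\Ind(Pu_wP)$. By Lemma \ref{move} it does not depend on $w$. So it is an invariant function of $\omega$, hence constant, and Proposition \ref{average} applies.
\end{proof}

\section{Range of the higher trace on the von Neumann algebra}

In this section we first prove quantization for slowly decaying projections. We then construct projections with prescribed conductance, and combine the two.

\subsection{Quantization}

\begin{thm}\label{quant}
Let $\Omega$ be expanding and let $P\in\cM$ be any projection. For every $L>0$,
\begin{equation}\label{cesaro}
\dist\big(\sigma_H(P^{(1/L)}),\phi\Z\big)\le\frac CL\int_0^LR\,m_P(R)\,dR .
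\end{equation}
Consequently:
\begin{enumerate}
\item if $R\,m_P(R)\to0$, then $\sigma_H(P)$ exists and lies in $\phi\Z$;
\item whenever $\sigma_H(P)$ exists,
$$
\dist\big(\sigma_H(P),\phi\Z\big)\le C\liminf_{L\to\infty}\frac1{\log L}\int_0^Lm_P(R)\,dR .
$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $a=P^{(1/L)}$. The identity $a-a^2=(1-a)(a-P)-(a-P)P$ gives $\|a-a^2\|_2\le2\|a-P\|_2$. The inequality $se^{-s}\le1-e^{-s}$ gives $\|\ell a\|_2\le L\|a-P\|_2$. Moreover
$$
L\|a-P\|_2^2\le\frac1L\,\E\sum_y\min(\ell(y),L)^2|P_{1y}|^2=\frac2L\int_0^LR\,m_P(R)\,dR .
$$
So (\ref{cesaro}) follows from Theorem \ref{index}.

By (\ref{cont}), $\sigma_H(P^{(1/L)})$ is a continuous function of $L$. In case (1) its distance to the discrete set $\phi\Z$ tends to zero, so it converges to a point of that set.

For (2), integrate (\ref{cesaro}) against $dL/L$ over $[1,\Lambda]$. The right side gives at most $C\int_0^\Lambda m_P$. Divide by $\log\Lambda$ and let $\Lambda\to\infty$.
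\end{proof}

In the periodic case, part (1) needs no summation method.

\begin{prop}\label{tauber}
If $P$ is periodic and $R\,m_P(R)\to0$, then the limit (\ref{series}) exists for $a=P$ and equals $\sigma_H(P)$.
\end{prop}

\begin{proof}
Let $\alpha_k^2$ be the sum of $|P_{1y}|^2$ over the shell $k\le\ell(y)<k+1$. Let $b(L)$ be the sum of the absolute values of those terms of the series whose triangle has its longest side in $[L,2L)$. If the shortest side of such a triangle lies in the $j$th shell, then the other two sides have length at least $L/2$, and their shells differ by at most $j+2$. Since $|c|\le\pi$, Lemma B of the appendix and the Cauchy--Schwarz inequality give, for $L\ge8$,
$$
b(L)\le C\,m_P(L/4)\sum_{j<2L}(j+1)\alpha_j .
$$
Now $\sum_{j<2L}(j+1)^2\alpha_j^2=O(L)$, so the last sum is $O(L)$. Thus $b(L)\to0$.

The sum over $y,z\in B_R$ contains every triangle whose sides are at most $R$, and none with a side longer than $2R$. In $\sigma_H(P^{(1/R)})$, a triangle of perimeter $p$ has weight $e^{-p/R}$. So the two differ by at most $C\sum_{n\in\Z}b(2^n)\min(2^n/R,R/2^n)$, which tends to zero.
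\end{proof}

\subsection{The quantized values}
The following statement is contained in \cite[Theorem 3.3]{MM} for multipliers with trivial Dixmier--Douady class. We give a direct proof for every multiplier, which also checks our normalization.

\begin{lemma}\label{landau}
Every element of $\phi\Z$ is the Hall conductance of a projection in $\cR$.
\end{lemma}

\begin{proof}
For $s>1$, let $\mathcal B_s$ be the weighted Bergman space on the disc with reproducing kernel $(1-z\bar z')^{-s}$, and let $k_z$ be the normalized kernel vectors. We centre the disc at a point $w\notin\Gamma o$. The group $\Gamma$ acts projectively on $\mathcal B_s$, permuting the $k_z$ up to phases, and the multiplier has the class of $\exp(\pm isc/2)$.

We have $H_2(\Gamma,\Z)\cong\Z$, by the Mayer--Vietoris sequence and the vanishing of $H_2$ for cyclic groups. The cocycle $c$ is nonzero on this group, and $H^2(\Gamma,U(1))=\operatorname{Hom}(H_2(\Gamma,\Z),U(1))$. So we can choose $s>1$ and the phases in such a way that the action $\gamma\mapsto\pi_\gamma$ has multiplier $\sigma$.

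Choose distinct free orbits $\Gamma z_1,\ldots,\Gamma z_N$ with sufficiently dense union. A separated and sufficiently dense set is sampling for $\mathcal B_s$ \cite{Se}. This means that the map
$$
J:\mathcal B_s\to\ell^2(\Gamma)\otimes\C^N,\qquad (Jf)(x,j)=\langle\pi_xk_{z_j},f\rangle,
$$
is bounded above and below. It intertwines $\pi_\gamma$ and $U_\gamma$. The entries of $JJ^*$ have modulus $\cosh(d/2)^{-s}$, where $d$ is the distance between the corresponding points, so $JJ^*\in\cR$. The projection $P$ onto the range of $J$ is a holomorphic function of $JJ^*$, so $P\in\cR$.

Let $\zeta$ be multiplication by the complex number $xz_j$ at the site $(x,j)$. Then $\zeta J=JM_z$, where $M_z$ is multiplication by $z$ on $\mathcal B_s$, an operator of index $-1$. The function $\zeta-u_w$ tends to zero at infinity, so it is a compact operator. Hence $\Ind(Pu_wP)=-1$, and $\sigma_H(P)=\phi$ by Corollary \ref{first}. Direct sums of copies of $P$ and $1-P$ give the other values.
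\end{proof}

\subsection{Projections with arbitrary conductance}

\begin{prop}\label{example}
For every $\Gamma$, every $\sigma$ and every real number $r$, there is a periodic projection $P$ such that
\begin{enumerate}
\item $m_P(R)=O(1/R)$;
\item the series (\ref{series}) converges absolutely, and $\sigma_H(P)=r$;
\item $P=\chi_{(-\infty,0]}(H)$ for a self-adjoint $H\in\cR$ with $\tau(\chi_{[-\epsilon,\epsilon]}(H))=O(\epsilon)$.
\end{enumerate}
\end{prop}

The construction joins two network models of Chalker--Coddington type \cite{CC} on a tree, by a formula modelled on Rieffel's projection \cite{Ri}.

\begin{proof}
{\em Step 1: a free subgroup.} High powers of two hyperbolic elements with disjoint axes generate a Schottky group $F\subset\Gamma$ whose convex core is a pair of pants, of area $2\pi$. Choose free generators $A,B$ such that $A$, $B$ and $(AB)^{-1}$ represent its oriented boundary geodesics. Write $|\gamma|$ for the word length in $F$, so that $\ell(\gamma)\le C|\gamma|$.

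The surface $F\backslash\hyp$ is not compact, so the area form has an $F$-invariant primitive $\eta$. Put $q(\gamma)=\int_{[o,\gamma o]}\eta$. Then $q(\gamma^{-1})=-q(\gamma)$, and
\begin{equation}\label{cobound}
c(1,\gamma_0,\gamma_0\gamma_1)=q(\gamma_0)+q(\gamma_1)+q(\gamma_2)\qquad(\gamma_0\gamma_1\gamma_2=1).
\end{equation}
In particular $|q(\gamma\gamma')-q(\gamma)-q(\gamma')|\le\pi$ and $|q(\gamma)|\le C|\gamma|$. A change of base point alters $q$ by the area of a quadrilateral, which is bounded. So $\bar q(\gamma)=\lim q(\gamma^n)/n$ is the integral of $\eta$ over the closed geodesic of $\gamma$. By Stokes' theorem,
\begin{equation}\label{pants}
\bar q(A)+\bar q(B)-\bar q(AB)=\pm2\pi .
\end{equation}

Let $R_A$ and $R_B$ be the projective right translations whose nonzero entries are at $(x,xA)$ and $(x,xB)$. As $F$ is free, they generate a true representation $\gamma\mapsto R_\gamma$ of $F$ in the periodic algebra. Operators $a=\sum_{\gamma\in F}\hat a(\gamma)R_\gamma$ with matrix coefficients multiply by ordinary convolution, and the series for the higher trace becomes
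\begin{equation}\label{freeseries}
\tr_c(a,a,a)=\sum_{\gamma_0\gamma_1\gamma_2=1}c(1,\gamma_0,\gamma_0\gamma_1)\tr\big(\hat a(\gamma_0)\hat a(\gamma_1)\hat a(\gamma_2)\big).
\end{equation}
Let $\cR_F\subset\cR$ be the algebra of such operators which decay rapidly with respect to $|\gamma|$.

\smallskip
{\em Step 2: the networks.} For $0\le s\le\pi/2$ consider the unitary
$$
W_s=O_s\begin{pmatrix}R_A&0\\0&R_B\end{pmatrix},\qquad
O_s=\begin{pmatrix}\cos s&\sin s\\-\sin s&\cos s\end{pmatrix}.
$$
We index rows and columns by $A,B$. For $n\ge1$, the operator $W_s^n$ is supported on the positive words $\gamma=x_1\cdots x_n$, where $x_i\in\{A,B\}$, and
$$
|\widehat{W_s^n}(\gamma)|^2=\prod_{i<n}\big|(O_s)_{x_ix_{i+1}}\big|^2 .
$$
This is twice the law of a stationary Markov chain on $\{A,B\}$. The operator $W_s^{-n}$ is supported on the inverse words, which we call negative. Hence smooth functions of $W_s$ lie in $\cR_F$, and the spectral measure of $W_s$ with respect to $\tau$ is uniform on the circle.

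For $n\in\Z$ put $r_n(s)=\sum_\gamma q(\gamma)|\widehat{W_s^n}(\gamma)|^2$. Then $r_{-n}=-r_n$, and stationarity gives $|r_{n+m}-r_n-r_m|\le2\pi$ for $n,m\ge1$. So $\beta(s)=\lim r_n(s)/n$ exists, and
\begin{equation}\label{drift}
|r_n(s)-n\beta(s)|\le2\pi\qquad(n\in\Z).
\end{equation}
The limit is uniform, so $\beta$ is continuous. At $s=0$ the chain is constant, and at $s=\pi/2$ it alternates. Thus $\beta(0)=\bar q(A)+\bar q(B)$ and $\beta(\pi/2)=\bar q(AB)$. By (\ref{pants}), $\beta(0)-\beta(\pi/2)=\pm2\pi$.

\smallskip
{\em Step 3: the projection.} We regard functions on the circle as functions of $\theta$ modulo $2\pi$. Let $\varphi$ be smooth and nondecreasing on $(0,2\pi)$, equal to $0$ on $(0,1]$ and to $\pi/2$ on $[2\pi-1,2\pi)$. Put $f=\sin^2\varphi$ and $\alpha=\sin\varphi\cos\varphi$. Then $\alpha$ is smooth on the circle, $\alpha^2=f-f^2$, and $f$ is smooth except for a jump from $1$ to $0$ at $\theta=0$. Let $\chi$ be smooth, with $\chi\alpha=\alpha$ and $\chi=0$ for $|\theta|\le\frac12$. For $0<\epsilon<\frac12$, let $f_\epsilon$ be a smooth function which decreases from $1$ to $0$ on $[-\epsilon,\epsilon]$ and equals $f$ elsewhere.

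Given $s$ and $s'$, write $W=W_s$, $W'=W_{s'}$ and $V=W\oplus W'$. Define
$$
h=\begin{pmatrix}f(W)&0\\0&1-f(W')\end{pmatrix},\qquad
k_0=\begin{pmatrix}0&\alpha(W)\chi(W')\\\chi(W')\alpha(W)&0\end{pmatrix},
$$
and define $h_\epsilon\in\cR_F$ like $h$, with $f_\epsilon$ in place of $f$. Let $\Pi$ be the spectral projection of $V$ for the arc $|\theta|<\frac12$. Then $\Pi k_0=k_0\Pi=0$, while $h-h_\epsilon=\Pi(h-h_\epsilon)\Pi$. So $K=h+k_0$ satisfies
$$
e:=K^2-K=-\alpha(V)^2+h_{1/4}k_0+k_0h_{1/4}+k_0^2-k_0\in\cR_F,\qquad \Pi e=e\Pi=0 .
$$
The operator $e$ is norm continuous in $(s,s')$, and it vanishes when $s=s'$. Hence there is $\delta>0$ such that $\|e\|<\frac14$ whenever $|s-s'|<\delta$. For such $s,s'$, since $(K-\frac12)^2=\frac14(1+4e)$, the operator
$$
P=P_{s,s'}=\tfrac12+(K-\tfrac12)(1+4e)^{-1/2}
$$
is a projection. The element $e'=(1+4e)^{-1/2}-1$ lies in $\cR_F$ and is annihilated by $\Pi$. So $P-K=(h_{1/4}+k_0-\frac12)e'$, and we conclude that
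\begin{equation}\label{split}
P=h+k,\qquad k=k^*\in\cR_F,\qquad \Pi k=k\Pi=0 .
\end{equation}

\smallskip
{\em Step 4: decay and absolute convergence.} The functions $f$ and $f_\epsilon$ have uniformly bounded variation, so their Fourier coefficients are uniformly $O(1/|n|)$. Hence $|\hat h|$ and all the $|\hat h_\epsilon|$ are bounded by a single function $h^\sharp$, supported on positive and negative words and the empty word, with
$$
\sum_{|\gamma|=n}h^\sharp(\gamma)^2\le C(1+n)^{-2}.
$$
Together with (\ref{split}), this proves (1).

We claim that $\sum_{\gamma_0\gamma_1\gamma_2=1}\prod_i(h^\sharp+|\hat k|)(\gamma_i)$ is finite. The terms containing a factor $|\hat k|$ have finite sum, by property RD and $h^\sharp\in\ell^2$. In each remaining term, two of the three words have the same sign. If their lengths are $n$ and $m$, then their product is reduced, and the third word has length $n+m$. By the Cauchy--Schwarz inequality, these terms sum to at most
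$$
C\sum_{n,m\ge0}\frac1{(1+n)(1+m)(1+n+m)}<\infty .
$$
So (\ref{freeseries}) converges absolutely for $a=P$. Moreover, by dominated convergence, $\tr_c(P,P,P)=\lim_{\epsilon\to0}\tr_c(a_\epsilon,a_\epsilon,a_\epsilon)$, where $a_\epsilon=h_\epsilon+k\in\cR_F$.

\smallskip
{\em Step 5: the conductance.} The operator $a_\epsilon$ commutes with $\Pi$. It equals $h_\epsilon$ on the range of $\Pi$, and $P$ on the kernel of $\Pi$. Hence $a_\epsilon-a_\epsilon^2=v_\epsilon(V)$, where $v_\epsilon=f_\epsilon-f_\epsilon^2$ on $[-\epsilon,\epsilon]$ and $v_\epsilon=0$ elsewhere. Insert (\ref{cobound}) in (\ref{freeseries}). All the resulting sums converge absolutely by property RD. Since $q$ is odd, we obtain
\begin{align*}
\tr_c(a_\epsilon,a_\epsilon,a_\epsilon)
&=3\sum_\gamma q(\gamma)\tr\big(\hat a_\epsilon(\gamma)\,\widehat{a_\epsilon^2}(\gamma^{-1})\big)\\
&=-3\sum_\gamma q(\gamma)\tr\big(\hat a_\epsilon(\gamma)\,\widehat{v_\epsilon(V)}(\gamma^{-1})\big).
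\end{align*}
The contribution of $k$ to the last sum tends to zero, because $q\hat k\in\ell^2$ and $v_\epsilon\to0$ in $L^2$. The contribution of $h_\epsilon$ is
$$
\sum_n\hat f_\epsilon(n)\hat v_\epsilon(-n)\big(r_n(s)-r_n(s')\big).
$$
By (\ref{drift}) we may replace $r_n$ by $n\beta$, with an error $O(\|v_\epsilon\|_{L^2})$. Also
$$
\sum_nn\hat f_\epsilon(n)\hat v_\epsilon(-n)=\frac1{2\pi i}\int_{-\epsilon}^{\epsilon}f_\epsilon'\,(f_\epsilon-f_\epsilon^2)\,d\theta=-\frac1{12\pi i}.
$$
Therefore
$$
\sigma_H(P_{s,s'})=2i\tr_c(P,P,P)=\frac{\beta(s)-\beta(s')}{2\pi}.
$$

\smallskip
{\em Step 6: the Hamiltonian.} Let $\xi$ be smooth and positive away from $\theta=0$, equal to $|\theta|$ near $0$, and equal to $1$ off the arc $|\theta|<\frac12$. By (\ref{split}), $\xi(V)$ commutes with $P$. Put
$$
H=(1-2P)\xi(V)=(1-2h)\xi(V)-2k .
$$
The function $(1-2f)\xi$ equals $\theta$ near $0$, so it is smooth, and $H\in\cR_F$. We have $|H|=\xi(V)$, and the spectral measure of $V$ is uniform. This proves (3) for $P_{s,s'}$.

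Finally, take the direct sum of the $P_{s_i,s_{i+1}}$ over a partition of $[0,s]$ with mesh less than $\delta$. Its conductance is $(\beta(0)-\beta(s))/2\pi$. As $s$ varies, this takes every value between $0$ and $\pm1$. Replacing $(P,H)$ by $(1-P,-H)$ changes the sign, and further direct sums give every real number.
\end{proof}

\subsection{The range}

\begin{thm}[Range of the higher trace]\label{range}
Let $\Gamma$ be a cocompact Fuchsian group, let $\sigma$ be any multiplier, and let $\Omega$ be expanding, for instance a point. Let $\Psi:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave. Let $\Sigma_\Psi$ be the set of values $\sigma_H(P)$, where $P\in\cM$ runs over the projections, of any matrix size, for which $\sigma_H(P)$ exists and
$$
\E\sum_y\Psi(\ell(y))\,|P_{1y}|^2<\infty .
$$
Then
$$
\Sigma_\Psi=\phi\Z\quad\text{if}\ \int_1^\infty\frac{\Psi(r)}{r^2}\,dr=\infty,\qquad\qquad
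\Sigma_\Psi=\R\quad\text{otherwise.}
$$
\end{thm}

\begin{proof}
The moment equals $\Psi(0)\|P\|_2^2+\int_0^\infty\Psi'(R)m_P(R)\,dR$. Also $\int_1^\infty\Psi(r)r^{-2}dr=\Psi(1)+\int_1^\infty\Psi'(R)\,dR/R$. If this integral converges, the projections of Proposition \ref{example} have finite moment, so $\Sigma_\Psi=\R$.

Suppose that it diverges. Lemma \ref{landau} gives $\phi\Z\subset\Sigma_\Psi$. Let $P$ be a projection whose conductance exists and is not in $\phi\Z$. By Theorem \ref{quant}(2), there are $\delta,L_0>0$ such that
$$
\int_0^Lm_P(R)\,dR\ge\delta\int_{L_0}^L\frac{dR}R\qquad(L\ge L_0).
$$
Since $\Psi'$ is nonincreasing, it is a positive superposition of indicator functions of intervals $(0,L)$, with $L\le\infty$. Hence $\int_0^\infty\Psi'm_P\ge\delta\int_{L_0}^\infty\Psi'(R)\,dR/R=\infty$, and $P$ has infinite moment.
\end{proof}

\section{The density of states and the Quantum Hall Effect}

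We now apply these results to Fermi projections. A self-adjoint $H\in\cM$ has {\em velocity at most $\kappa$}, where $\kappa>0$, if almost surely $\|[f,H]\|\le\kappa$ for every bounded $1$-Lipschitz function $f$ on $\hyp$. Every operator of finite range has finite velocity, by the Schur test. This includes the Hamiltonians $H_{\sigma,V}$ of \cite{MM}, and their sums with bounded random potentials. Every self-adjoint element of $\cR$ has finite velocity, by property RD.

Let $P_E=\chi_{(-\infty,E]}(H)$ and $\sigma_E=\sigma_H(P_E)$. Let $\cN(J)=\tau(\chi_J(H))$ be the density of states measure, and let
$$
\rho(E)=\limsup_{\epsilon\to0}\frac{\cN([E-\epsilon,E+\epsilon])}{2\epsilon}.
$$

\begin{lemma}\label{dos}
If $H$ has velocity at most $\kappa$, then
$$
\limsup_{R\to\infty}R\,m_{P_E}(R)\le\frac{16}\pi\,\kappa\,\rho(E).
$$
\end{lemma}

\begin{proof}
We may assume that $\rho(E)<\infty$, so that $\cN$ has no atom at $E$. For $s>0$ let $G_s=(H-E-is)^{-1}$. Then, as an improper integral in the norm $\|\cdot\|_2$,
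$$
P_E=\frac12-\frac1{2\pi}\int_0^\infty(G_s+G_s^*)\,ds .
$$
We have $\|G_s\|_2^2=\pi\rho_s/s$, where $\rho_s$ is the Poisson integral of $\cN$ at $E+is$. The Poisson kernel is an average of normalized indicator functions of intervals centred at $E$. So $\rho_s$ is bounded, and $\limsup_{s\to0}\rho_s\le\rho(E)$.

The function $f=\min(\ell,n)$ vanishes at $1$, so $fG_s\delta_1=-G_s[f,H]G_s\delta_1$. Letting $n\to\infty$ gives $\|\ell G_s\|_2\le\kappa s^{-1}\|G_s\|_2$, and the same holds for $G_s^*$. Hence
$$
m_{P_E}(R)^{1/2}\le\frac1\pi\int_0^\infty\min\Big(1,\frac\kappa{sR}\Big)\Big(\frac{\pi\rho_s}s\Big)^{1/2}ds .
$$
Substitute $s=\kappa r/R$, let $R\to\infty$, and use $\int_0^\infty\min(1,1/r)\,r^{-1/2}dr=4$.
\end{proof}

Combining this lemma with Theorem \ref{quant} and Proposition \ref{tauber}, we obtain the following.

\begin{thm}[Fractional Quantum Hall Effect without a gap]\label{qhe}
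Let $\Omega$ be expanding, and let $H\in\cM$ have velocity at most $\kappa$. At every Fermi level $E$,
$$
\limsup_{t\to0}\dist\big(\sigma_H(P_E^{(t)}),\phi\Z\big)\le C\kappa\,\rho(E).
$$
If $\rho(E)=0$, then the Hall conductance exists and
$$
\sigma_E\in\phi\Z .
$$
In the periodic case it is then the ordinary sum (\ref{series}).
\end{thm}

\begin{rems*}
The condition $\rho(E)=0$ holds in a gap. It also holds at any band edge or band touching where the density of states tends to zero, however slowly. It cannot be weakened to $\rho(E)<\infty$, by Proposition \ref{example}(3). Since $\rho(E)$ is finite for almost every $E$, Lemma \ref{dos} also shows that almost every Fermi projection satisfies the borderline estimate $m_{P_E}(R)=O(1/R)$.
\end{rems*}

In the presence of disorder, the tail of $P_E$ can be small although the density of states is positive. This produces plateaux.

\begin{cor}
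Let $\Omega$ be expanding. Let $J$ be an interval in which $\cN$ has no atom, and suppose that $R\,m_{P_E}(R)\to0$ uniformly for $E\in J$. Then $\sigma_E$ is a constant element of $\phi\Z$ on $J$.
\end{cor}

\begin{proof}
The map $E\mapsto P_E$ is continuous on $J$ for $\|\cdot\|_2$. By (\ref{cont}), $\sigma_H(P_E^{(t)})$ is continuous in $(t,E)$. By (\ref{cesaro}), it stays within $\phi/3$ of $\phi\Z$ on $(0,t_0)\times J$ for some $t_0>0$. So the nearest point of $\phi\Z$ is constant there, and by Theorem \ref{quant}(1) it equals $\sigma_E$.
\end{proof}

\section{Fractional quantum numbers: the role of disorder}

Expansion is the only hypothesis on the disorder in Theorem \ref{index}. We show that it cannot be weakened.

\begin{prop}
The inequality of Theorem \ref{index} holds, with some constant, if and only if $\Omega$ is expanding.
\end{prop}

\begin{proof}
If $\Omega$ is not expanding, there is a sequence of sets $A$ with $0<\Prob(A)\le\frac12$ and $\delta:=\sum_{s\in S}\Prob(sA\triangle A)=o(\Prob(A))$. Let $\chi\in\cM$ be multiplication by $1_A(x^{-1}\omega)$. Then $\Prob(\chi(y)\ne\chi(1))\le C\ell(y)\delta$.

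Take a projection $P\in\cR$ with $\sigma_H(P)=\phi$, and put $a=\chi P\chi$. Since $a-a^2=\chi P(1-\chi)P\chi$, we have
$$
\|a-a^2\|_2^2\le\|(1-\chi)P\chi\|_2^2=O(\delta),\qquad\|\ell a\|_2^2\le\Prob(A)\|\ell P\|_2^2 .
$$
So $\|a-a^2\|_2\|\ell a\|_2=o(\Prob(A))$. On the other hand,
$$
\E\,\chi(1)\chi(y)\chi(z)=\Prob(A)+O\big(\delta(\ell(y)+\ell(z))\big).
$$
By property RD, this gives $\sigma_H(a)=\phi\,\Prob(A)+O(\delta)$. Its distance to $\phi\Z$ is asymptotic to $\phi\,\Prob(A)$, so the inequality fails.
\end{proof}

For ergodic disorder which is not expanding, Corollary \ref{first}, Lemma \ref{landau} and Proposition \ref{example} still determine the range for all power weights $r^p$. It is $\phi\Z$ for $p\ge1$ and $\R$ for $0\le p<1$. We have not determined it in that generality for intermediate weights such as $r/\log r$. We also note that the Hamiltonians of Proposition \ref{example} are matrix valued and rapidly decaying. We do not claim that they can be chosen scalar or of finite range.

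\section*{Appendix}

We prove here the two inequalities used above. The first comes from the classical integration by parts proof of the Gagliardo--Nirenberg inequality, applied to the Gaussian flow associated with $\psi$.

\begin{lemma*}[A]
Let $a,v\in\cM$, with $0\le a\le1$, $\|\ell a\|_2<\infty$ and $v\ge0$. Then the limit (\ref{gamma}) exists and is at most $C\|v\|_2\|\ell a\|_2$.
\end{lemma*}

\begin{proof}
The kernel $\psi$ is a squared Hilbert space distance. So there is a centred real Gaussian process $(X_x)_{x\in\Gamma}$ with $X_1=0$ and $\E(X_x-X_y)^2=\psi(x,y)$. Its law is invariant under the action $(\gamma X)_x=X_{\gamma^{-1}x}-X_{\gamma^{-1}}$. Replace $\Omega$ by its product with this probability space. Then $b\mapsto e^{isX}be^{-isX}$ is a one-parameter group of automorphisms of the enlarged algebra $\cM$, and it preserves $\tau$. We denote derivatives along it by primes, so that $b'_{xy}=i(X_x-X_y)b_{xy}$.

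For $\epsilon>0$ put $b_{xy}=e^{-\epsilon(X_x-X_y)^2}a_{xy}$. This is an average of $e^{isX}ae^{-isX}$ against a Gaussian density in $s$. So $b$ is a self-adjoint contraction, and it is smooth in norm along the flow. From $\tau\big((b\,b'^3)')=0$ and H\"older's inequality we get $\|b'\|_4^4\le3\|b''\|_2\|b'\|_4^2$. By Lemma \ref{geom}(1),
$$
\|b''\|_2^2\le\E\sum_yX_y^4|a_{1y}|^2=3\,\E\sum_y\psi(1,y)^2|a_{1y}|^2\le C\|\ell a\|_2^2 .
$$
Therefore
$$
\tau(b'vb')\le\|v\|_2\|b'\|_4^2\le3\|v\|_2\|b''\|_2\le C\|v\|_2\|\ell a\|_2 .
$$

As $\epsilon\to0$, the column $(b'_{y1})_y$ converges in mean square to $(iX_ya_{y1})_y$. The truncations of the latter column to $B_R$ also converge to it in mean square. Since $v$ is bounded, $\tau(b'vb')$ tends to
$$
\lim_{R\to\infty}\E\sum_{y,z\in B_R}X_yX_z\tr(a_{1y}v_{yz}a_{z1}).
$$
Finally, $X$ is independent of $a$ and $v$, and $2\E X_yX_z=\psi(1,y)+\psi(1,z)-\psi(y,z)$.
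\end{proof}

The second is the standard estimate behind property RD, cf.\ \cite{Jol2}.

\begin{lemma*}[B]
For $i=0,1,2$, let $f_i\ge0$ be a function on $\Gamma$ supported in a shell $k_i\le\ell<k_i+1$. Then
$$
\sum_{\gamma_0\gamma_1\gamma_2=1}f_0(\gamma_0)f_1(\gamma_1)f_2(\gamma_2)\le C\prod_i\|f_i\|_{\ell^2}.
$$
\end{lemma*}

\begin{proof}
The sum runs over $\Gamma$-orbits of triangles $(x_0,x_1,x_2)$, with $\gamma_i=x_i^{-1}x_{i+1}$ and indices modulo $3$. In each orbit choose a triangle with incentre in $\cF$. For a degenerate triangle, the incentre is the middle vertex. The incircle has bounded radius. It touches $[x_i,x_{i+1}]$ at a distance from $x_i$ which is determined by $k_0,k_1,k_2$ up to a bounded error. Hence $\gamma_i$ determines $x_i^{-1}o$ up to a bounded distance, which leaves boundedly many possibilities for $x_i$.

Let $M_i(x,y)=f_i(x^{-1}y)$ if $(x,y)$ is the $i$th side of a chosen triangle, and $M_i(x,y)=0$ otherwise. Then $\|M_i\|_{HS}\le C\|f_i\|_{\ell^2}$, and the sum is at most $\Tr(M_0M_1M_2)\le\prod_i\|M_i\|_{HS}$.
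\end{proof}

\begin{thebibliography}{CHMM}

\bibitem[ASS]{ASS} J. Avron, R. Seiler, B. Simon, Charge deficiency, charge transport and comparison of dimensions, {\em Commun. Math. Phys.} {\bf 159} (1994), 399--422.

\bibitem[BES]{BES} J. Bellissard, A. van Elst, H. Schulz-Baldes, The noncommutative geometry of the quantum Hall effect, {\em J. Math. Phys.} {\bf 35} (1994), 5373--5451.

\bibitem[BN]{BN} H. Brezis, L. Nirenberg, Degree theory and BMO, I, {\em Selecta Math.} {\bf 1} (1995), 197--263.

\bibitem[CHM]{CHM} A. Carey, K. Hannabuss, V. Mathai, Quantum Hall effect on the hyperbolic plane in the presence of disorder, {\em Lett. Math. Phys.} {\bf 47} (1999), 215--236.

\bibitem[CHM2]{CHM2} A. Carey, K. Hannabuss, V. Mathai, Quantum Hall effect and noncommutative geometry, {\em J. Geom. Symmetry Phys.} {\bf 6} (2006), 16--37.

\bibitem[CHMM]{CHMM} A. Carey, K. Hannabuss, V. Mathai, P. McCann, Quantum Hall effect on the hyperbolic plane, {\em Commun. Math. Phys.} {\bf 190} (1998), 629--673.

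\bibitem[CC]{CC} J. Chalker, P. Coddington, Percolation, quantum tunnelling and the integer Hall effect, {\em J. Phys. C} {\bf 21} (1988), 2665--2679.

\bibitem[Co]{Co} A. Connes, Non-commutative differential geometry, {\em Publ. Math. I.H.E.S.} {\bf 62} (1985), 257--360.

\bibitem[CET]{CET} P. Constantin, W. E, E. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, {\em Commun. Math. Phys.} {\bf 165} (1994), 207--209.

\bibitem[EL]{EL} R. Exel, T. Loring, Almost commuting unitary matrices, {\em Proc. Amer. Math. Soc.} {\bf 106} (1989), 913--915.

\bibitem[FH]{FH} J. Faraut, K. Harzallah, Distances hilbertiennes invariantes sur un espace homog\`ene, {\em Ann. Inst. Fourier} {\bf 24} (1974), 171--217.

\bibitem[Hal]{Hal} F.D.M. Haldane, Model for a quantum Hall effect without Landau levels, {\em Phys. Rev. Lett.} {\bf 61} (1988), 2015--2018.

\bibitem[Jol1]{Jol1} P. Jolissaint, $K$-theory of reduced $C^*$-algebras and rapidly decreasing functions on groups, {\em $K$-Theory} {\bf 2} (1989), 723--735.

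\bibitem[Jol2]{Jol2} P. Jolissaint, Rapidly decreasing functions in reduced $C^*$-algebras of groups, {\em Trans. Amer. Math. Soc.} {\bf 317} (1990), 167--196.

\bibitem[KT]{KT} A. Kechris, T. Tsankov, Amenable actions and almost invariant sets, {\em Proc. Amer. Math. Soc.} {\bf 136} (2008), 687--697.

\bibitem[LT]{LT} M. Ludewig, G.C. Thiang, Quantization of conductance and the coarse cohomology of partitions, arXiv:2308.02819.

\bibitem[MM]{MM} M. Marcolli, V. Mathai, Twisted index theory on good orbifolds, II: fractional quantum numbers, {\em Commun. Math. Phys.} {\bf 217} (2001), 55--87; arXiv:math/9911103.

\bibitem[Ma]{Ma} V. Mathai, Heat kernels and the range of the trace on completions of twisted group algebras, with an appendix by I. Chatterji, {\em Contemp. Math.} {\bf 398} (2006), 321--345.

\bibitem[MT]{MT} V. Mathai, G.C. Thiang, Topological phases on the hyperbolic plane: fractional bulk-boundary correspondence, {\em Adv. Theor. Math. Phys.} {\bf 23} (2019), 803--840.

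\bibitem[Ri]{Ri} M. Rieffel, $C^*$-algebras associated with irrational rotations, {\em Pacific J. Math.} {\bf 93} (1981), 415--429.

\bibitem[Se]{Se} K. Seip, Beurling type density theorems in the unit disk, {\em Invent. Math.} {\bf 113} (1993), 21--39.

\end{thebibliography}
\end{document}
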